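\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\kod}{\textnormal{kod}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddt}[1]{\frac{\partial #1}{\partial t}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Scalar curvature of immortal Chern-Ricci flows]{Scalar curvature of immortal Chern-Ricci flows on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Chern scalar curvature stays bounded along the normalized Chern-Ricci flow on every compact complex surface with nef canonical bundle, for an arbitrary Hermitian initial metric. This includes surfaces of general type with $(-2)$-curves and elliptic surfaces with singular fibres. It follows that bounded Chern scalar curvature characterizes the immortal solutions on compact complex surfaces. We also obtain a parabolic Schwarz lemma for these flows.
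\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold with a Hermitian metric $\omega_0$. The Chern-Ricci flow \cite{Gi, TW2} is the equation
\begin{equation}\label{crf}
\ddt{\omega}=-\Ric(\omega), \qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\Ric(\omega)=-\ddbar\log\det g$ is the Chern-Ricci form. The trace $R=\tr_\omega\Ric(\omega)$ is the Chern scalar curvature. The solution is immortal exactly when $K_X$ is nef \cite{TW2}, \cite[Theorem 2.1]{TWY}; see \cite{TW3} for a survey. If $d\omega_0=0$, then (\ref{crf}) is the K\"ahler-Ricci flow, and Song and Tian \cite{ST2} proved that $R=O(1/t)$ whenever $K_X$ is semi-ample. The known proofs of this estimate break down in the presence of torsion, and its Hermitian counterpart has been missing even for elliptic bundles over curves \cite{TWY}. In this paper we settle the problem in complex dimension two.

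\begin{theorem}\label{main1}
Let $X$ be a compact complex surface with $K_X$ nef, and let $\omega_0$ be any Hermitian metric on $X$. Then the Chern scalar curvature of the normalized Chern-Ricci flow
\begin{equation}\label{ncrf}
\ddt{\omega}=-\Ric(\omega)-\omega, \qquad \omega|_{t=0}=\omega_0,
\end{equation}
satisfies
$$\sup_{X\times[0,\infty)}|R|<\infty .$$
\end{theorem}

We do not assume that $X$ is K\"ahler or that $\omega_0$ is Gauduchon. A surface with nef canonical bundle is either a minimal surface of Kodaira dimension $\kod(X)\geq 0$ or an Inoue surface, and we describe the earlier results accordingly.

When $\kod(X)=2$, the bound for K\"ahler initial metrics is due to Zhang \cite{Z}. If $K_X$ is ample, the flow (\ref{ncrf}) converges smoothly for every $\omega_0$ \cite{TW2}, so the difficulty lies near the $(-2)$-curves. The closest result to ours is that of Sun \cite[Theorem 7.1]{Su1}, who proved the bound on K\"ahler minimal models of general type of any dimension, provided that $\omega_0$ is K\"ahler near the null locus of $K_X$. For surfaces he later obtained diameter bounds and Gromov-Hausdorff convergence without this hypothesis \cite{Su2}. Theorem \ref{main1} removes it from the curvature estimate as well.

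When $\kod(X)=1$, the flow collapses an elliptic fibration, and the K\"ahler case is treated in \cite{ST1, ST2}. For Gauduchon metrics on elliptic bundles, Tosatti, Weinkove and Yang \cite[Theorem 6.1]{TWY} obtained the weaker estimate $-C\leq R\leq Ce^{t/2}$, the exponential factor being caused by the torsion and curvature of their reference metrics. Theorem \ref{main1} eliminates this factor and allows arbitrary singular fibres.

When $\kod(X)=0$, the theorem follows from Gill's convergence theorem \cite{Gi}. Inoue surfaces were studied in \cite{FTWZ, AT}. On these, and on non-K\"ahler properly elliptic surfaces, Angella and Tosatti \cite{AT} bounded the full curvature when $\omega_0$ lies in the $\partial\dbar$-class of the Tricerri or Vaisman metric.

It is pointed out in \cite[Section 1]{TWY} that torsion already obstructs the maximum principle proof of the parabolic Schwarz lemma. We establish this estimate too.

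\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, suppose that $\kod(X)>0$, and let $\Phi:X\to\mathbb{P}^N$ be the map defined by $|mK_X|$ for a sufficiently large and divisible $m$. Then there exists $c>0$ such that the solution of (\ref{ncrf}) satisfies $\omega(t)\geq c\,\Phi^*\omega_{FS}$ for all $t\geq 0$.
\end{theorem}

For the unnormalized flow, Theorem \ref{main1} takes the following form.

\begin{corollary}\label{main3}
Every immortal solution of (\ref{crf}) on a compact complex surface satisfies $|R|\leq C(1+t)^{-1}$ for some $C>0$.
\end{corollary}

Unless $\kod(X)=0$, this rate cannot be improved at any point $x$. Indeed, Proposition \ref{volume} gives $\int_0^tR(x,s)\,ds=-\kappa\log(1+t)+O(1)$ with $\kappa\in\{1,2\}$. Together with the blow-up theorem of Gill and Smith \cite{GS}, we also get a characterization of immortal solutions.

\begin{corollary}\label{main4}
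A maximal solution of (\ref{ncrf}) on a compact complex surface is immortal if and only if its Chern scalar curvature is bounded.
\end{corollary}

As in the K\"ahler case \cite{ST1, ST2}, we bound successively a Ricci potential, the energy density of $\Phi$, and the gradient and Laplacian of the potential; the last two steps go back to Cheng-Yau \cite{CY} and Perelman \cite{SeT}. The Bochner formulas now contain a derivative of the torsion $T$, on which we have no useful pointwise bound. We therefore integrate them against the conjugate heat kernel $k$ and move this derivative onto $k$. The resulting error $|T||\partial\log k|$ has to be summed over all time scales. Large scales are controlled by an entropy estimate, and very small scales by a crude second order estimate. The many scales in between are controlled because the potential of the flow is close to a function which is plurisubharmonic with respect to the limiting form. The outcome is Proposition \ref{dini}, which is the main estimate of the paper.

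Two questions about the flow (\ref{ncrf}) on surfaces are not addressed here.
\begin{enumerate}
\item Does $R$ converge uniformly on $X$ to $-\kappa$, where $\kappa$ is the numerical dimension of $K_X$?
\item Is the Chern-Ricci curvature bounded on $X\times[0,\infty)$?
\end{enumerate}


\section{Volume estimates and a Sobolev inequality}\label{secvol}

From now on $X$ is a compact complex surface with $K_X$ nef, and $\omega=\omega(t)$ solves the unnormalized flow (\ref{crf}). We write $\Delta f=\tr_\omega\ddbar f$ and $\Box=\partial_t-\Delta$. Norms are taken with respect to $\omega(t)$ unless indicated otherwise, so $|\partial f|^2=g^{i\bar j}f_if_{\bar j}$. The letters $C$ and $c$ denote positive constants which depend only on $(X,\omega_0)$ and may change from line to line.

We postpone the case $\kod(X)=0$ to Section \ref{secproof}. By \cite[Theorem 1.5]{TW2} and the classification of surfaces \cite{BHPV, Te}, three cases remain.
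\begin{enumerate}
\item $X$ is a minimal surface of general type. For large $m$, the system $|mK_X|$ defines a birational morphism $\Phi$ onto a normal surface $X_{can}\subset\mathbb{P}^N$. We put $\kappa=2$.
\item $X$ is a minimal properly elliptic surface. By the canonical bundle formula, for large and divisible $m$ the system $|mK_X|$ defines the elliptic fibration $\Phi:X\to B$ onto a smooth curve $B\subset\mathbb{P}^N$. We put $\kappa=1$.
\item $X$ is an Inoue surface, a quotient of $\mathbb{C}\times\mathbb{H}$. We put $\kappa=1$.
\end{enumerate}
In the first two cases let $\chi=\frac1m\Phi^*\omega_{FS}$, where $\omega_{FS}=\ddbar\log\sum|Z_i|^2$. In the third case let $w$ be the coordinate on $\mathbb{H}$, let $y=\im w$, and put
$$\chi=\frac{p}{4y^2}\sqrt{-1}\,dw\wedge d\bar w,$$
with $p=1$ for the surfaces $S_M$ and $p=2$ for the surfaces $S^\pm$; see \cite{AT}. In all cases $\chi$ is a nonzero closed semipositive form, and there is a smooth volume form $\Omega$ with
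$$\ddbar\log\Omega=\chi, \qquad \int_X\Omega=1.$$
Moreover $\chi^2=0$ if $\kappa=1$, and $\int_X\chi^2>0$ if $\kappa=2$.

The flow can be written as $\omega=\omega_0+t\chi+\ddbar\varphi$, where
\begin{equation}\label{maflow}
\ddt{\varphi}=u:=\log\frac{\omega^2}{(1+t)^\kappa\Omega}, \qquad \varphi|_{t=0}=0.
\end{equation}
We set $h=\tr_\omega\chi$ and $\Lambda=\tr_\omega\omega_0$. Then
\begin{equation}\label{basic}
\Ric(\omega)=-\chi-\ddbar u, \qquad \Box u=h-\frac{\kappa}{1+t}, \qquad \Box\varphi=u-2+\Lambda+th.
\end{equation}
Since $\Box R=|\Ric|^2\geq R^2/2$, the maximum principle gives
\begin{equation}\label{lowerR}
R\geq-\frac2t, \qquad \ddt{u}=-R-\frac{\kappa}{1+t}\leq\frac2t.
\end{equation}

Fix a Gauduchon metric $\omega_G\leq\frac12\omega_0$ \cite{Ga}. For $t\geq1$ let
$$\theta_t=\chi+t^{-1}\omega_G, \qquad V_t=\int_X\theta_t^2\geq c\,t^{\kappa-2}.$$
Because $\partial\dbar\theta_t=0$, we have $\int_X(\theta_t+\ddbar\psi)^2=V_t$ for every smooth $\psi$. The next lemma is proved by the method of Guo, Phong and Tong \cite{GPT}. We include the argument since $X$ need not be K\"ahler and $V_t$ may tend to zero.

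\begin{lemma}\label{linfty}
Let $t\geq1$, and let $F>0$ be smooth with $\int_XF\Omega=1$ and $\int_XF^2\Omega\leq4$. Then there is a smooth function $\psi$ such that
$$\theta_t+\ddbar\psi>0, \qquad (\theta_t+\ddbar\psi)^2=V_tF\Omega, \qquad |\psi|\leq C.$$
\end{lemma}

\begin{proof}
By \cite{TW1} the equation is solvable up to a constant factor on the right, and integration shows that this factor is $1$. Normalize $\sup\psi=0$. Recall that the $C\omega_0$-plurisubharmonic functions with supremum zero are bounded in $L^q$ for every $q<\infty$.

Fix $s\geq0$ and a smooth $f$ with $(-\psi-s)_+<f\leq(-\psi-s)_++1$. Then $A=\int_XfF\Omega\leq C$. Solve
$$(\theta_t+\ddbar\phi)^2=A^{-1}V_tfF\Omega, \qquad \theta_t+\ddbar\phi>0, \qquad \sup\phi=0.$$
We claim that
\begin{equation}\label{gpt}
-\psi-s\leq\tfrac32A^{1/3}(A-\phi)^{2/3}.
\end{equation}
At a maximum point of the left side minus the right side, we have $\ddbar\psi\geq\lambda\ddbar\phi$ with $\lambda=(A/(A-\phi))^{1/3}\leq1$. Hence $\theta_t+\ddbar\psi\geq\lambda(\theta_t+\ddbar\phi)$. Taking determinants gives $f\leq A\lambda^{-2}=A^{1/3}(A-\phi)^{2/3}$ at that point, which proves (\ref{gpt}).

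Put $m(s)=\int_{\{\psi<-s\}}F\Omega$ and $A_s=\int_X(-\psi-s)_+F\Omega$. By (\ref{gpt}) and H\"older's inequality,
$$A_s\leq\tfrac32A^{1/3}\Big(\int_X(A-\phi)^4F\Omega\Big)^{1/6}m(s)^{5/6}\leq CA^{1/3}m(s)^{5/6}.$$
Letting $f$ tend uniformly to $(-\psi-s)_+$, we get $r\,m(s+r)\leq A_s\leq Cm(s)^{5/4}$ for all $r>0$. Since $m\leq1$, De Giorgi's iteration lemma shows that $m(s)=0$ for $s\geq C$.
\end{proof}

\begin{proposition}\label{volume}
On $X\times[0,\infty)$ we have $|u|\leq C$ and $|\varphi|\leq Ct$.
\end{proposition}

\begin{proof}
At a spatial maximum of $\varphi$ we have $\omega^2\leq(\omega_0+t\chi)^2\leq C(1+t)^\kappa\Omega$. Therefore $\varphi\leq Ct$. By (\ref{basic}),
$$\Box(tu-\varphi-2t)=-\Lambda-\frac{\kappa t}{1+t}\leq0,$$
so $tu\leq\varphi+2t$ and $u\leq C$.

Fix $t_1\geq1$, and let $\psi$ be given by Lemma \ref{linfty} for $\theta_{t_1}$ and $F=1$. If $0<t\leq t_1$, then at a spatial minimum of $\varphi-t\psi$ we have $\omega\geq t(\theta_{t_1}+\ddbar\psi)$, and so
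$$\ddt{}(\varphi-t\psi)\geq2\log(t/t_1)-C.$$
Integrating over $(0,t_1]$ gives $\varphi(t_1)\geq-Ct_1$. Finally, (\ref{lowerR}) implies $\varphi(2t)-\varphi(t)\leq t\,u(t)+2t\log2$. This bounds $u$ from below for $t\geq1$, and the proposition follows.
\end{proof}

Thus the measures
$$\mu_t=(1+t)^{-\kappa}\omega(t)^2=e^u\Omega$$
are uniformly equivalent to $\Omega$. Let $T_{ik\bar l}=\partial_ig_{k\bar l}-\partial_kg_{i\bar l}$ be the torsion of $\omega(t)$. The following observation is special to surfaces. For $\kappa=2$ it is due to Sun \cite{Su2}, who used it to bound a Green-weighted $L^2$ norm of the torsion.

\begin{lemma}\label{torsion}
We have $|T|^2\leq C(1+t)^{-\kappa}\Lambda$.
\end{lemma}

\begin{proof}
The components $T_{ik\bar l}$ do not depend on $t$, because $d\omega=d\omega_0$. In an $\omega_0$-unitary frame in which $\omega$ is diagonal with entries $\lambda_1,\lambda_2$, we get $|T|^2\leq C(\lambda_1\lambda_2)^{-1}(\lambda_1^{-1}+\lambda_2^{-1})$. Now apply Proposition \ref{volume}.
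\end{proof}

For K\"ahler metrics, uniform Sobolev inequalities were derived from auxiliary Monge-Amp\`ere equations in \cite{GPSS}. In our setting there is a short direct proof.

\begin{proposition}\label{sobolev}
For all $t\geq1$ and all smooth real functions $f$,
$$\Big(\int_X|f|^{8/3}d\mu_t\Big)^{3/4}\leq C\int_X\big(t|\partial f|^2+f^2\big)d\mu_t.$$
\end{proposition}

\begin{proof}
Let $b>0$ be smooth with $\int_Xb^4\Omega\leq1$. Apply Lemma \ref{linfty} with $F=(1+b^2)/\int_X(1+b^2)\Omega\geq b^2/2$. The metric $\omega'=t(\theta_t+\ddbar\psi)$ satisfies $(\omega')^2\geq cb^2\omega^2$, so $\tr_\omega\omega'\geq cb$. The function $v=\psi-\varphi/t$ is uniformly bounded, and by Lemma \ref{torsion} there is a uniform $c_1>0$ with
$$t\Delta v=\tr_\omega\omega'+\tr_\omega(\omega_0-\omega_G)-2\geq c_1\big(b+t|T|^2\big)-2.$$
For $A>0$, integration by parts gives
\begin{align*}
\int_Xf^2e^{Av}\big(\Delta v+A|\partial v|^2\big)d\mu_t
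&\leq\int_Xe^{Av}|\partial v|\big(2|f||\partial f|+C|T|f^2\big)d\mu_t\\
&\leq\int_Xe^{Av}\Big(Af^2|\partial v|^2+\frac2A|\partial f|^2+\frac{C_1}{A}|T|^2f^2\Big)d\mu_t.
\end{align*}
With $A=C_1/c_1$ the torsion terms cancel. Since $v$ is bounded, we obtain
$$\int_Xbf^2d\mu_t\leq C\int_X\big(t|\partial f|^2+f^2\big)d\mu_t.$$
Taking the supremum over $b$ completes the proof.
\end{proof}


\section{Approximation of the potential}

We call $\psi\in C^\infty(X)$ \emph{admissible at time $t$} if
$$\psi\geq\varphi(t) \qquad\text{and}\qquad \tfrac12\omega_0+t\chi+\ddbar\psi\geq0.$$
For $t\geq1$, let $\beta(t)$ be the infimum of the numbers $b\geq1$ such that
$$\int_Xe^{(\psi-\varphi(t))/b}\,\Omega\leq2$$
for some $\psi$ admissible at time $t$. Constant functions show that $\beta(t)\leq Ct$. We need the following improvement.

\begin{proposition}\label{approx}
As $t\to\infty$, we have $\beta(t)=o(t)$ if $\kappa=2$, and $\beta(t)=O(\log t)$ if $\kappa=1$.
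\end{proposition}

The proposition is the union of the next three lemmas.

\begin{lemma}
If $X$ is of general type, then $\beta(t)=o(t)$.
\end{lemma}

\begin{proof}
Let $t_j\to\infty$. The functions $\phi_j=\varphi(t_j)/t_j$ are uniformly bounded and $(\chi+\omega_0/t_j)$-plurisubharmonic. After passing to a subsequence, they converge in $L^1$ and almost everywhere to a bounded $\chi$-plurisubharmonic function $\phi$. Since $X_{can}$ is normal, $\phi$ is the pullback of a $\frac1m\omega_{FS}$-plurisubharmonic function on $X_{can}$. By a theorem of Coman, Guedj and Zeriahi \cite{CGZ}, every such function on a subvariety of $\mathbb{P}^N$ is the restriction of a decreasing limit of smooth $\frac1m\omega_{FS}$-plurisubharmonic functions on $\mathbb{P}^N$.

Given $\epsilon>0$, dominated convergence therefore provides a smooth $\chi$-plurisubharmonic function $\phi'\geq\phi$ with $\int_Xe^{(\phi'-\phi)/\epsilon}\Omega\leq3/2$. By Hartogs' lemma, $\phi_j\leq\phi'+\epsilon/10$ for large $j$. So $\psi_j=t_j(\phi'+\epsilon/10)$ is admissible at time $t_j$, and
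$$\lim_{j\to\infty}\int_Xe^{(\psi_j-\varphi(t_j))/(\epsilon t_j)}\,\Omega\leq\tfrac32e^{1/10}<2.$$
Hence $\beta(t_j)\leq\epsilon t_j$ for large $j$. Thus every sequence of times tending to infinity has a subsequence along which $\beta(t)/t\to0$.
\end{proof}

\begin{lemma}
If $X$ is properly elliptic, then $\beta(t)\leq C$.
\end{lemma}

\begin{proof}
Write $\chi=\Phi^*\chi_B$, where $\chi_B$ is a K\"ahler form on $B$, and put $X_y=\Phi^{-1}(y)$. Fix $t\geq1$ and let $M(y)=\max_{X_y}\varphi(t)$.

\smallskip
\emph{Step 1. There is an admissible $\psi$ with $\psi\leq M\circ\Phi+C$.}

Let $y_0\in B$ and $x\in X_{y_0}$. Choose a holomorphic function $\xi$ near $x$ such that $x$ is an isolated point of $X_{y_0}\cap\{\xi=0\}$. Then $x$ has a neighborhood $W$, relatively compact in a chart, for which $(\Phi,\xi):W\to U\times\{|\xi|<r\}$ is a finite branched covering, where $U$ is a disc around $y_0$. Choose a bounded smooth $q$ on $W$ with $\ddbar q\geq\omega_0$, and a potential $\rho$ for $\chi_B$ on $U$. The function $\varphi+q+t\rho\circ\Phi$ is plurisubharmonic on $W$, so its maximum over the fibres of the covering is continuous and plurisubharmonic. It follows that
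$$M_x(y)=\max\{(\varphi+q)(x'):\ x'\in W\cap X_y,\ |\xi(x')|\leq r/2\}$$
is continuous and $t\chi_B$-subharmonic on $U$. Finitely many of the sets $W\cap\{|\xi|<r/2\}$ cover a neighborhood of $X_{y_0}$. Near $y_0$, the maximum of the corresponding functions $M_x$ differs from $M$ by at most a constant.

We obtain a finite open cover $\{U_a\}$ of $B$ and a constant $C_1>0$, both independent of $t$, together with continuous $t\chi_B$-subharmonic functions $M_a$ on $U_a$ such that $|M_a-M|\leq C_1$. Take $\eta_a\in C_c^\infty(U_a)$ with $0\leq\eta_a\leq1$, such that the sets $\{\eta_a=1\}$ cover $B$, and put
$$\Psi(y)=\max_{a:\ y\in U_a}\big(M_a+3C_1\eta_a\big)(y).$$
Since $\Psi\geq M+2C_1$, the index $a$ does not contribute where $\eta_a=0$. Hence $\Psi$ is continuous and $(t+C_2)\chi_B$-subharmonic for a uniform $C_2$. As $|M|\leq Ct$, the $t\chi_B$-subharmonic function $\frac{t}{t+C_2}\Psi$ differs from $M$ by at most $C$. By Richberg's theorem \cite{Ri}, its pullback to $X$ is a uniform limit of smooth $(\frac12\omega_0+t\chi)$-plurisubharmonic functions. Adding a uniform constant to one of these gives $\psi$.

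\smallskip
\emph{Step 2. There is a uniform $\alpha>0$ with $\int_Xe^{\alpha(M\circ\Phi-\varphi)}\Omega\leq C$.}

Let $B_0$ be the finite set of critical values of $\Phi$. For $y\notin B_0$ put $\ell(y)=1+|\log\operatorname{dist}(y,B_0)|$, with $\ell=1$ if $B_0$ is empty. We collect some facts about the smooth fibres $X_y$.

The distribution $\Phi_*\omega_G$ is harmonic on $B$, hence constant. Therefore
\begin{equation}\label{area}
\int_{X_y}\omega(t)=\int_{X_y}\omega_0\leq C.
\end{equation}
Since $\ddbar\log\Omega$ vanishes on $X_y$, the area form $(\Omega/\chi)|_{X_y}$ is flat. Write it as $a(y)\lambda_y$, where $\lambda_y$ is the flat probability measure. Thus the $\lambda_y$ are the conditional measures of $\Omega$. The ratio of $\omega_0|_{X_y}$ to $a(y)\lambda_y$ is $\omega_0\wedge\chi/\Omega$, which is comparable to $|d\Phi|^2_{\omega_0}$. By the Nullstellensatz it lies between $e^{-C\ell}$ and $C$. With (\ref{area}) this gives $a\leq e^{C\ell}$, and then
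\begin{equation}\label{density}
\omega_0|_{X_y}\leq e^{C_3\ell}\lambda_y.
\end{equation}
Finally, write $X_y=\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$ with $\tau$ in the standard fundamental domain. The $j$-invariant is meromorphic on $B$ \cite[Chapter V]{BHPV}, so $\im\tau\leq C\ell$.

There is an even function $G$ on $X_y$ with $\ddbar G=\pi(\delta_0-\lambda_y)$. For $b=\im z/\im\tau\in[0,\frac12]$ it is given by
$$G(z)=\pi b(1-b)\im\tau+\log|1-\zeta|+\sum_{n\geq1}\log\big|(1-q^n\zeta)(1-q^n/\zeta)\big|,$$
where now $q=e^{2\pi\sqrt{-1}\tau}$ and $\zeta=e^{2\pi\sqrt{-1}z}$; see \cite[Chapter VI]{Si}. The series is uniformly bounded. Hence $|G-\log r|\leq C\ell$, where $r(z)=\min\{1,\operatorname{dist}(z,\mathbb{Z}+\tau\mathbb{Z})\}$. For a positive measure $\gamma$ on $X_y$, let $U_\gamma=-\frac1\pi(\log r)*\gamma\geq0$. Since $\ddbar\varphi=\omega-\omega_0$ on $X_y$, it follows from (\ref{area}) that
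$$|\varphi-c_y+U_\omega-U_{\omega_0}|\leq C\ell \qquad\text{on } X_y$$
for some constant $c_y$. We have $U_{\omega_0}\leq C\ell$, as one sees by using (\ref{area}) where $r\geq e^{-C_3\ell}$ and (\ref{density}) where $r<e^{-C_3\ell}$. Consequently
$$M(y)-\varphi\leq C\ell+U_\omega.$$
Since $\int r^{-1}d\lambda_y\leq C$, Jensen's inequality and (\ref{area}) give $\int e^{\alpha U_\omega}d\lambda_y\leq C$ for all small $\alpha>0$. Integrating over the base, we get
$$\int_Xe^{\alpha(M\circ\Phi-\varphi)}\Omega\leq C\int_Xe^{C\alpha\,\ell\circ\Phi}\,\Omega.$$
The last integral is independent of $t$. It is finite for small $\alpha$, because near a singular fibre the integrand is comparable to a small negative power of the modulus of a nonzero holomorphic function.

\smallskip
The two steps give $\int_Xe^{\alpha(\psi-\varphi)}\Omega\leq C$. By H\"older's inequality, the bound becomes $2$ after $\alpha$ is divided by a uniform constant.
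\end{proof}

\begin{lemma}
If $X$ is an Inoue surface, then $\beta(t)=O(\log t)$.
\end{lemma}

\begin{proof}
The function $y=\im w$ induces a fibration of $X$ over a circle. The leaves of $\ker\chi$ are covered by $\mathbb{C}$ and are dense in the fibres. So the kernel of the leafwise Laplacian $f\mapsto\chi\wedge\ddbar f/\Omega$ consists of the functions of $y$. The theorem of Angella and Tosatti \cite[Theorem 1.1]{AT} says the following: if $\omega'$ is a Hermitian metric such that $\chi\wedge\omega'/\Omega-1$ is orthogonal to this kernel in $L^2(\Omega)$, then $\chi\wedge(\omega'+\ddbar\rho')=\Omega$ for some smooth $\rho'$. (The volume form used in \cite{AT} is a constant multiple of $\Omega$.)

Let $a(y)>0$ be the fibre average of $\chi\wedge\omega_0/\Omega$ with respect to the conditional measures of $\Omega$. Apply the theorem to $\omega'=\omega_0/a$ and put $\rho=a\rho'$. Since $a$ is constant along the leaves,
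$$\chi\wedge(\omega_0+\ddbar\rho)=a\,\Omega.$$
The equation
$$1+\frac{y^2}{p}\phi''(y)=\frac{e^{\phi}}{2a}$$
on the circle has constant sub- and supersolutions, hence a smooth solution $\phi$. For this solution $\chi+\ddbar\phi=\frac{e^\phi}{2a}\chi$. The form $\hat\omega=\omega_0+t\chi+\ddbar(\rho+t\phi)$ satisfies $\hat\omega\wedge\chi>0$ and $\hat\omega^2=(te^\phi+O(1))\Omega$. For large $t$ it is therefore positive, and
$$\log\frac{\hat\omega^2}{(1+t)\Omega}=\phi+O(1/t).$$
As in \cite{TWY, FTWZ}, the maximum principle for (\ref{maflow}) now gives $|\varphi-\rho-t\phi|\leq C\log t$ for large $t$. Hence $\psi=t\phi+C_1\log t$ is admissible for a large constant $C_1$, and $\psi-\varphi\leq C\log t$.
\end{proof}


\section{Heat kernel and torsion estimates}

For $x\in X$ and $0\leq s<t$, let $\nu_s=\nu_{x,t;s}$ be the conjugate heat kernel measure of $\Box$ based at $(x,t)$. It is a probability measure, and for every smooth function $f$ on space-time,
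\begin{equation}\label{duhamel}
f(x,t)=\int_Xf\,d\nu_{s_0}+\int_{s_0}^t\int_X\Box f\,d\nu_s\,ds.
\end{equation}
We write $\nu_s=k\mu_s$. The density $k$ is smooth and positive for $s<t$. All estimates below are uniform in the base point. The first one is an entropy estimate in the manner of Nash \cite{Na}.

\begin{lemma}\label{entropy}
For $t\geq2$ and $0<\sigma\leq t/2$,
$$\int_X\log k\,d\nu_{t-\sigma}\leq C\log\frac t\sigma, \qquad \int_{t/2}^{t-\sigma}\int_X|\partial\log k|^2d\nu_s\,ds\leq C\log\frac t\sigma.$$
\end{lemma}

\begin{proof}
For $s\in[t/2,t)$ put $H(s)=\int\log k\,d\nu_s$ and $I(s)=\int|\partial\log k|^2d\nu_s$. Then
$$H'=\int_X\Box\log k\,d\nu_s=\int_X\partial_sk\,d\mu_s-\int_X\Delta k\,d\mu_s+I.$$
Since $\nu_s$ has mass one, the first term equals $-\int\partial_su\,d\nu_s$, which is at least $-2/s$ by (\ref{lowerR}). Also
$$\int_X\Delta k\,d\mu_s=2(1+s)^{-\kappa}\int_Xk\,\ddbar\omega_0\leq\frac Cs.$$
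Thus
\begin{equation}\label{Hprime}
H'\geq I-C/t.
\end{equation}
By Jensen's inequality, $H\geq-C$ and $\int k^{4/3}d\mu_s\geq e^{H/3}$. Proposition \ref{sobolev} with $f=\sqrt k$ then gives $e^{H/4}\leq C(tI+1)$, and so $tH'\geq ce^{H/4}-C$.

It follows that if $H(t-\sigma)$ exceeds a certain uniform constant, then $H$ increases on $[t-\sigma,t)$ and $(e^{-H/4})'\leq-c/t$ there. As $e^{-H/4}$ stays positive, we must have $e^{-H(t-\sigma)/4}\geq c\sigma/t$. This proves the first inequality, since $t/\sigma\geq 2$. The second follows by integrating (\ref{Hprime}).
\end{proof}

We now combine this with Proposition \ref{approx}. Put $\bar\beta(t)=\sup_{[1,t]}\beta$, and fix $t_0\geq3$ such that $\bar\beta(t)\leq t/2$ for all $t\geq t_0$. For $t\geq t_0$ define
$$D(t)=\log t+\sup_{t_0\leq s\leq t}\bar\beta(s)\log\frac{s}{\bar\beta(s)}.$$
The function $D$ is nondecreasing and $1\leq D(t)\leq Ct$. It is $o(t)$ if $\kappa=2$ and $O(\log^2t)$ if $\kappa=1$. In either case,
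\begin{equation}\label{Dsmall}
\lim_{t\to\infty}t^{-\kappa/2}D(t)=0.
\end{equation}

\begin{lemma}\label{kato}
For $t\geq t_0$ and $0<\sigma\leq t/2$,
$$\int_{t-\sigma}^t\int_X\Lambda\,d\nu_s\,ds\leq C\big(\sigma+D(t)\big).$$
\end{lemma}

\begin{proof}
Let $s_0=t-\sigma$ and $b=\bar\beta(t)$. Choose $\psi$ admissible at time $s_0$ with $\int_Xe^{(\psi-\varphi(s_0))/(2b)}\Omega\leq2$. For $s\in[s_0,t]$, the function $v=\psi-\varphi$ satisfies
$$\Box v=2-u-\Lambda-\tr_\omega(s\chi+\ddbar\psi)\leq C-\tfrac12\Lambda.$$
Moreover $v(\cdot,t)\geq-C\sigma$, because $v(\cdot,s_0)\geq0$ and $u$ is bounded. By Jensen's inequality and Lemma \ref{entropy},
$$\frac1{2b}\int_Xv\,d\nu_{s_0}\leq\int_X\log k\,d\nu_{s_0}+\log\int_Xe^{v/(2b)}d\mu_{s_0}\leq C\log\frac t\sigma.$$
So (\ref{duhamel}) yields
$$\int_{t-\sigma}^t\int_X\Lambda\,d\nu_s\,ds\leq C\sigma+Cb\log\frac t\sigma.$$
This proves the lemma when $\sigma\geq b$. When $\sigma<b$, use the monotonicity of the left side in $\sigma$ and the inequality $b\leq CD(t)$.
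\end{proof}

The next estimate is far from sharp. Its only purpose is to limit the number of small time scales that matter.

\begin{lemma}\label{crude}
There exists $C_*>0$ such that $\Lambda(\cdot,t)\leq e^{C_*D(t)}$ for all $t\geq t_0+1$.
\end{lemma}

\begin{proof}
We work on $X\times[t-1,t]$. Let $v$ solve $\Box v=\Lambda$ with $v(\cdot,t-1)=1$. By (\ref{duhamel}) and Lemma \ref{kato}, $1\leq v\leq CD(t)\leq Ct$. Put $L=\log\tr_{\omega_0}\omega$. In dimension two $\Lambda=e^L\omega_0^2/\omega^2$, so
\begin{equation}\label{traces}
c\,t^{-\kappa}e^L\leq\Lambda\leq Ce^L.
\end{equation}
The calculation in \cite[Proposition 3.1]{TW2}, with reference metric $\omega_0$, shows that wherever $L\geq0$,
$$\Box L\leq C_1\Lambda+C_1e^{-L}\Lambda^{1/2}|\partial L|.$$
Let $A=C_1+2$ and consider
$$Q=(s-t+1)L-Av+\frac1v,$$
where the last term is the device of Phong and Sturm \cite{PS}. Suppose that $Q$ attains its maximum at a point where $s>t-1$ and $L\geq0$. There $(s-t+1)\partial L=(A+v^{-2})\partial v$, and hence
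\begin{align*}
0\leq\Box Q&\leq L-2\Lambda+C_1(A+1)e^{-L}\Lambda^{1/2}|\partial v|-2v^{-3}|\partial v|^2\\
&\leq L-2\Lambda+C_2v^3e^{-2L}\Lambda.
\end{align*}
So either $e^{2L}\leq C_2v^3$ or $\Lambda\leq L$. By (\ref{traces}), both alternatives give $L\leq C\log t$ at this point. At any other kind of maximum point we have $Q\leq1$. Thus $Q\leq C\log t$ everywhere, which gives $L(\cdot,t)\leq CD(t)$. We conclude by (\ref{traces}).
\end{proof}

We can now estimate the quantity
$$\cE=|T|^2+|T|\,|\partial\log k|,$$
which will dominate all the torsion terms.

\begin{proposition}\label{dini}
For $t\geq t_0+2$ and $0<\delta\leq1/2$,
$$\int_{(1-\delta)t}^t\int_X\cE\,d\nu_s\,ds\leq C\delta^{1/4}+Ct^{-\kappa/2}D(t),$$
where $C$ is independent of $\delta$.
\end{proposition}

\begin{proof}
Write $D=D(t)$ and $N(\sigma)=\int_{t-\sigma}^t\int|T|^2d\nu_s\,ds$. Lemmas \ref{torsion}, \ref{kato} and \ref{crude} give
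\begin{align}
N(\sigma)&\leq Ct^{-\kappa}(\sigma+D) &&\text{for }\sigma\leq t/2, \label{N1}\\
N(\sigma)&\leq Ct^{-\kappa}\sigma e^{C_*D} &&\text{for }\sigma\leq1. \label{N2}
\end{align}
In particular $N(\delta t)\leq C\delta+Ct^{-\kappa}D$, which takes care of the first term of $\cE$. For the second term, the Cauchy-Schwarz inequality and Lemma \ref{entropy} show that for $0<\sigma'<\sigma\leq t/2$,
\begin{equation}\label{cs}
\int_{t-\sigma}^{t-\sigma'}\int_X|T||\partial\log k|\,d\nu_s\,ds\leq C\Big(N(\sigma)\log\frac{t}{\sigma'}\Big)^{1/2}.
\end{equation}
Let $\sigma_j=2^{-j}\delta t$ for $j\geq0$. We divide the intervals $[t-\sigma_j,t-\sigma_{j+1}]$ into three groups.

If $\sigma_j\geq D$, then $N(\sigma_j)\leq C2^{-j}\delta$ by (\ref{N1}). By (\ref{cs}), these intervals contribute at most
$$C\sum_{j\geq0}\Big(2^{-j}\delta\log\frac{2^{j+1}}{\delta}\Big)^{1/2}\leq C\delta^{1/4}.$$

To the intervals with $e^{-C_*D}<\sigma_j<D$ we apply (\ref{cs}) only once, on their union. By (\ref{N1}) they contribute at most
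$$C\big(t^{-\kappa}D\,(\log(2t)+C_*D)\big)^{1/2}\leq Ct^{-\kappa/2}D.$$

For the remaining intervals, the numbers $\epsilon_j=\sigma_je^{C_*D}\leq1$ form a geometric sequence with ratio $1/2$. By (\ref{N2}) and (\ref{cs}) they contribute at most
$$C\sum_j\Big(t^{-\kappa}\epsilon_j\Big(D+\log\frac1{\epsilon_j}\Big)\Big)^{1/2}\leq Ct^{-\kappa/2}D^{1/2}.$$
Adding the three bounds proves the proposition.
\end{proof}


\section{Parabolic Schwarz lemma and gradient estimates}\label{secgrad}

Fix a large time $t_1$. In this section we replace $\omega$ by the rescaled flow $t_1^{-1}\omega(t_1s)$, $s\in[\frac12,1]$, and keep the same notation. The functions $u$ and $k$ and the measures $\nu$ are only reparametrized in time, while $h$, $\cE$, $|\partial u|^2$ and $R$ are multiplied by $t_1$. All constants are independent of $t_1$. By Proposition \ref{volume} and (\ref{basic}),
\begin{equation}\label{boxu}
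|u|\leq C, \qquad \Box u=h-a(s), \qquad a(s)=\frac{\kappa t_1}{1+t_1s}\in[0,4].
\end{equation}
Let $0<\delta\leq\frac12$. For every base point $(x,s_1)$ with $1-\delta<s_1\leq1$, Proposition \ref{dini} gives
\begin{equation}\label{dini2}
\int_{1-\delta}^{s_1}\int_X\cE\,d\nu_s\,ds\leq C\delta^{1/4}+Ct_1^{-\kappa/2}D(t_1).
\end{equation}
By (\ref{Dsmall}) the right side is uniformly bounded, and it is as small as we wish if $\delta$ is small and $t_1$ is large.

Covariant derivatives are taken with the Chern connection of $\omega$, and $\nabla$ without indices denotes its $(1,0)$-part. Let $S_{k\bar l}=g^{i\bar j}R_{i\bar jk\bar l}$ be the second Chern-Ricci tensor, and put $E=\Ric-S$.

\begin{lemma}\label{parts}
There is an absolute constant $c_0$ such that for every smooth Hermitian tensor $P_{k\bar l}$,
$$\Big|\int_X\langle E,P\rangle\,d\nu_s\Big|\leq c_0\int_X\big(|T||\nabla P|+\cE|P|\big)d\nu_s.$$
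\end{lemma}

\begin{proof}
The first Bianchi identity and its conjugate read
$$R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=-\nabla_{\bar j}T_{ik\bar l}, \qquad R_{k\bar ji\bar l}-R_{k\bar li\bar j}=-\nabla_k\overline{T_{jl\bar i}}.$$
Adding them and taking the trace gives
$$E_{k\bar l}=g^{i\bar j}\big(\nabla_{\bar j}T_{ik\bar l}+\nabla_k\overline{T_{jl\bar i}}\big).$$
Now integrate by parts, using $\int_X\nabla_iV^i\,\omega^2=\int_XT^i_{ip}V^p\,\omega^2$ and its conjugate. Up to a constant factor, $d\nu_s$ is $k\,\omega^2$. The derivative falls either on $P$ or on $k$, and the divergence formula contributes a term bounded by a multiple of $|T|^2|P|$. The $(1,0)$- and $(0,1)$-derivatives of $P$ have the same norm, since $P$ is Hermitian.
\end{proof}

\begin{proposition}\label{schwarz}
If $t_1$ is large, then $h\leq C$ on $X\times[\frac12,1]$. Moreover, for every base point $(x,s_1)$ with $\frac12<s_1\leq1$,
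\begin{equation}\label{energy}
\int_{1/2}^{s_1}\int_X\big(|\partial h|^2+|\partial u|^2\big)d\nu_s\,ds\leq C.
\end{equation}
\end{proposition}

\begin{proof}
The form $\chi$ is the pullback, by a holomorphic map, of a K\"ahler metric with bounded curvature. The map is $\Phi$, except on an Inoue surface, where it is the projection $w$ from the universal cover and the deck group acts on the target by isometries. In all cases the differential $\gamma$ of this map is a holomorphic $1$-form on $X$ with values in a Hermitian holomorphic vector bundle, and
$$\chi_{k\bar l}=\langle\gamma_k,\gamma_l\rangle, \qquad h=|\gamma|^2, \qquad \partial_ih=\langle\nabla_i\gamma,\gamma\rangle.$$
The Chern-Lu formula gives $\Delta h\geq|\nabla\gamma|^2+\langle S,\chi\rangle-Ch^2$, where $C$ depends only on the target. Since $\partial_sh=\langle\Ric,\chi\rangle$,
\begin{equation}\label{boxh}
\Box h\leq-|\nabla\gamma|^2+\langle E,\chi\rangle+Ch^2.
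\end{equation}
Therefore $\Box\log(1+h)\leq-\cG+\langle E,P\rangle+Ch$, where
$$P=\frac{\chi}{1+h}, \qquad \cG=\frac{|\nabla\gamma|^2}{1+h}-\frac{|\partial h|^2}{(1+h)^2}.$$
Clearly $|P|\leq1$. Put $Z_{ik}=\nabla_i\gamma_k-(1+h)^{-1}(\partial_ih)\gamma_k$. Then $\nabla_iP_{k\bar l}=(1+h)^{-1}\langle Z_{ik},\gamma_l\rangle$, and
$$|Z|^2=|\nabla\gamma|^2-\frac{2|\partial h|^2}{1+h}+\frac{h|\partial h|^2}{(1+h)^2}\leq(1+h)\cG.$$
Hence $|\nabla P|^2\leq\cG$, and Lemma \ref{parts} gives
$$\int_X\Box\log(1+h)\,d\nu_s\leq C\int_X(\cE+h)\,d\nu_s.$$

Take the base point $(x,1)$. Applying (\ref{duhamel}) to $u$ and using (\ref{boxu}), we get
\begin{equation}\label{inth}
\int_{1/2}^1\int_Xh\,d\nu_s\,ds\leq C.
\end{equation}
Together with (\ref{duhamel}) and (\ref{dini2}), this shows that for every $s_0\in[\frac12,1)$,
$$\log(1+h)(x,1)\leq\int_X\log(1+h)\,d\nu_{s_0}+C\leq\int_Xh\,d\nu_{s_0}+C.$$
Averaging over $s_0$ and using (\ref{inth}) again gives $h(x,1)\leq C$. Since $t_1$ is an arbitrary large time, the bound holds on all of $X\times[\frac12,1]$.

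Now $|\chi|\leq C$ and $|\nabla\chi|+|\partial h|\leq C|\nabla\gamma|$. So (\ref{boxh}) and Lemma \ref{parts} imply
$$\int_X\Box h\,d\nu_s\leq\int_X\big(-c|\partial h|^2+C\cE+C\big)d\nu_s.$$
Also $\Box u^2\leq C-2|\partial u|^2$. Inequality (\ref{energy}) follows from (\ref{dini2}) and (\ref{duhamel}), applied to the bounded functions $h$ and $u^2$.
\end{proof}

\begin{proposition}\label{gradient}
There exists $\delta\in(0,\frac12]$, independent of $t_1$, with the following property. Let $\zeta(s)=s-1+\delta$. If $t_1$ is large, then for every base point $(x,1)$,
\begin{equation}\label{hessian}
|\partial u|^2(x,1)+\int_{1-\delta}^1\zeta\int_X|\partial\dbar u|^2d\nu_s\,ds\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Put $G=|\partial u|^2$, $P_{k\bar l}=u_ku_{\bar l}$ and $Y^2=|\nabla\partial u|^2+|\partial\dbar u|^2$. We have the commutation formulas
$$g^{i\bar j}\nabla_{\bar j}\nabla_iu_k=g^{i\bar j}\nabla_iu_{k\bar j}+S_k{}^pu_p, \qquad \nabla_iu_{k\bar j}=\nabla_ku_{i\bar j}-T_{ik}^pu_{p\bar j}.$$
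Together with (\ref{boxu}), they give
$$\Box G=-Y^2+\langle E,P\rangle+2\operatorname{Re}\langle\partial h,\partial u\rangle+2\operatorname{Re}\big(g^{i\bar j}g^{k\bar l}T_{ik}^pu_{p\bar j}u_{\bar l}\big).$$
Here $|P|=G$ and $|\nabla P|\leq2Y\sqrt G$. By Lemma \ref{parts} and Young's inequality, there is an absolute constant $c_1$ such that
\begin{equation}\label{boxG}
\int_X\Box G\,d\nu_s\leq\int_X\Big(-\tfrac12Y^2+c_1\cE G+|\partial h|^2+G\Big)d\nu_s.
\end{equation}

Fix $\delta$ so small that the right side of (\ref{dini2}) is at most $1/(2c_1)$ for all large $t_1$. Let $M$ be the maximum of $\zeta G$ on $X\times[1-\delta,1]$. Apply (\ref{duhamel}) to $\zeta G$, which vanishes at time $1-\delta$. By (\ref{boxG}) and (\ref{energy}), for every base point $(x,s_1)$ with $1-\delta<s_1\leq1$,
$$(\zeta G)(x,s_1)+\frac12\int_{1-\delta}^{s_1}\zeta\int_XY^2d\nu_s\,ds\leq C+\frac M2.$$
Taking the supremum over base points gives $M\leq2C$. The same inequality with $s_1=1$ is then (\ref{hessian}).
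\end{proof}


\section{Proof of the main theorems}\label{secproof}

The results of the introduction are consequences of the following statement about the unnormalized flow.

\begin{theorem}\label{final}
Let $X$ be a compact complex surface with $K_X$ nef, and let $\omega(t)$ solve (\ref{crf}). Then
$$|R|\leq\frac{C}{1+t} \qquad\text{on } X\times[0,\infty).$$
If $\kod(X)\neq0$, then also $\tr_\omega\chi+|\partial u|^2\leq C(1+t)^{-1}$.
\end{theorem}

\begin{proof}
Suppose first that $\kod(X)=0$. Then $K_X$ is torsion, and the flow has the form (\ref{maflow}) with $\chi=0$ and $\kappa=0$. Gill \cite{Gi} proved that in this case the metrics $\omega(t)$ are uniformly equivalent and bounded in $C^\infty$, and that the oscillation of $u$ decays exponentially. By interpolation, $R=-\Delta u$ decays exponentially too.

In the other cases it is enough to consider large times $t_1$. The bounds for $\tr_\omega\chi$ and $|\partial u|^2$ follow from Propositions \ref{schwarz} and \ref{gradient} by scaling back, and the lower bound for $R$ is (\ref{lowerR}). For the upper bound we use the rescaled flow of Section \ref{secgrad}. Since $\Ric=-\chi-\ddbar u$ and $|\chi|\leq h\leq C$,
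$$\Box(\zeta^2R)=2\zeta R+\zeta^2|\Ric|^2\leq C\zeta\big(1+|\partial\dbar u|^2\big)$$
on $X\times[1-\delta,1]$. By (\ref{duhamel}) and (\ref{hessian}), $\delta^2R(x,1)\leq C$. For the original flow this says $R(x,t_1)\leq C/t_1$.
\end{proof}

Corollary \ref{main3} is contained in Theorem \ref{final}, because an immortal solution exists only if $K_X$ is nef. If $\omega(t)$ solves (\ref{crf}), then $e^{-t}\omega(e^t-1)$ solves (\ref{ncrf}). Under this change of variables, Theorem \ref{final} gives Theorems \ref{main1} and \ref{main2}.

Finally, Gill and Smith \cite{GS} showed that the Chern scalar curvature is unbounded along any maximal solution of (\ref{crf}) on a compact manifold which exists only for a finite time. By the same change of variables this holds for (\ref{ncrf}), and Corollary \ref{main4} follows.

\end{document}
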